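\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\ta}{\tilde{\mathbf a}}
\newcommand{\ez}{\mathbf e_z}
\newcommand{\pA}{\mathbf p_{\mathbf A}}
\newcommand{\rDM}{\rho^{\rm DM}}
\newcommand{\rHS}{\rho^{\rm HS}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The current of large atoms in magnetic fields of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

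\begin{document}

\begin{abstract}
We calculate the ground state current of an atom of large nuclear charge $Z$ in a constant magnetic field of strength $B$. It was known for $B\ll Z^3$, under a symmetry assumption which we remove. For $B\approx Z^3$ we show that it is the drift current of density matrix theory. For $B\gg Z^3$ and at most $2Z$ electrons we find it explicitly, with no upper bound on $B$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}~\\
Write $x=(y,z)\in\R^2\times\R$, $\mathbf A=\frac B2\ez\times x$ with $B>0$, and $\pA=-i\nabla+\mathbf A$. An atom with $N$ electrons and a fixed nucleus of charge $Z$ in the field $B\ez$ has the Hamiltonian
\[
H=\sum_{j=1}^Nh^{(j)}+V,\qquad h=\pA^2+B\sigma_3,\qquad
V=-\sum_j\frac Z{|x_j|}+\sum_{i<j}\frac1{|x_i-x_j|},
\]
on $\wedge^NL^2(\R^3;\mathbb C^2)$. Here $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. Let $E=E(N,Z,B)$ be the ground state energy and $\psi$ a normalised ground state, with density $\rho_\psi$. We put $\av X=\langle\psi,X\psi\rangle$. The current of $\psi$, tested against a vector field $\ba$, is $\av{J(\ba)}$, where
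\[
J(\ba)=B\sum_j\big(\ba\cdot\pA+\pA\cdot\ba+\sigma\cdot\mathbf b\big)^{(j)},\qquad \mathbf b=\curl\ba .
\]

We let $Z\to\infty$ with $\lambda=N/Z$ fixed. Lieb, Solovej and Yngvason \cite{LSY1,LSY2} found the leading term of $E$ for all $B$.
\begin{itemize}
\item $\mathbf{B\ll Z^3}$. The atom has radius of order $\ell=Z^{-1/3}(1+B/Z^{4/3})^{-2/5}$ and is described by magnetic Thomas--Fermi (MTF) theory.
\item $\mathbf{B\approx Z^3}$. The motion along the field is no longer semiclassical, and a density matrix (DM) functional takes over.
\item $\mathbf{B\gg Z^3}$. The atom is a needle, described by the one-dimensional hyperstrong (HS) functional.
\end{itemize}

The leading term of the energy does not determine the current. Fournais proved that MTF-theory nevertheless gives the right current, first for $B\lesssim Z^{4/3}$ \cite{F1}, then for somewhat stronger fields \cite{F3}, and finally for all $B\ll Z^3$ \cite[Theorem~1.1]{F4}. That theorem concerns ground states which are even or odd under $z\mapsto-z$, and to our knowledge it is the best result so far. The total magnetic moment is treated in \cite{F2}. It is observed in \cite[Remark~9.5]{F4} that the error estimates there reach $B\le Z^{4-\mu}$, $\mu>0$, but the question of what the current is when $B\gtrsim Z^3$ is left open. We answer it here.

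\subsection{Results on the current}~\\
We first recall the three limiting theories. Let $D(f,g)=\frac12\iint f(x)g(x')|x-x'|^{-1}dx\,dx'$ and $D(f)=D(f,f)$.

The energy $E^{\rm MTF}(\mathbf B)$ is the infimum of $\int(\tau_{|\mathbf B|}(\rho)-Z\rho/|x|)+D(\rho)$ over $\rho\ge0$ with $\int\rho\le N$. Here $\tau_b$ is the Legendre transform of $v\mapsto\frac b{3\pi^2}\big(v^{3/2}+2\sum_{n\ge1}(v-2nb)_+^{3/2}\big)$. Put
\[
J^{\rm MTF}(\ba)=\frac d{dt}E^{\rm MTF}(B\ez+tB\curl\ba)\Big|_{t=0}.
\]

A \emph{DM state} is a family $\Gamma=(\Gamma_y)_{y\in\R^2}$ of operators on $L^2(\R)$ with $0\le\Gamma_y\le B/2\pi$, whose density $\rho_\Gamma(y,z)=\Gamma_y(z,z)$ has integral at most $N$, and for which $T[\Gamma]=\int\tr(p_3^2\Gamma_y)\,dy<\infty$. Here $p_3=-i\partial_z$. The convex functional
\[
T[\Gamma]-Z\int\frac{\rho_\Gamma}{|x|}+D(\rho_\Gamma)
\]
attains its minimum $E^{\rm DM}$ at some $\Gamma^{\rm DM}$ \cite{LSY1}. The minimising density $\rDM$ is unique, and is therefore a function of $|y|$ and $z$. We use the upper bound
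\begin{equation}\label{upper}
E\le E^{\rm DM}+C_\lambda Z^{8/3}\big(1+\log Z+\log^2(B/Z^3)\big)^{5/6}
\end{equation}
from \cite{LSY1}; see \cite[Theorem~2.1]{HS} for this formulation. For a Lipschitz field $\ba$ define
\[
\ta=\ez\times\ba,\qquad w(x,x')=\frac{(\ta(x)-\ta(x'))\cdot(x-x')}{|x-x'|^3},
\]
\begin{equation}\label{JDM}
J^{\rm DM}(\ba)=Z\int w(x,0)\rDM(x)\,dx-\frac12\iint w(x,x')\rDM(x)\rDM(x')\,dx\,dx'.
\end{equation}
Formally this equals $\int\ba\cdot(\rDM\nabla V_{\rm eff}\times\ez)$, where $V_{\rm eff}=-Z/|x|+\rDM*|x|^{-1}$. It is thus the drift current in the self-consistent electric field.

The HS-functional is $\int|(\sqrt\rho)'|^2-\rho(0)+\frac12\int\rho^2$, for $\rho\ge0$ on $\R$ with $\int\rho\le\lambda$. Its minimum $E^{\rm HS}$ satisfies \cite[Theorem~1.4]{LSY1}
\begin{equation}\label{EHS}
\frac{E}{Z^3\log^2(B/Z^3)}\to E^{\rm HS}\qquad\text{as }Z\to\infty,\ B/Z^3\to\infty .
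\end{equation}
For $\lambda\le2$ the unique minimiser has integral $\lambda$ and equals \cite[Section~3]{LSY1}
\[
\rHS(z)=\frac{2\kappa^2}{\sinh^2(\kappa|z|+\operatorname{artanh}2\kappa)},\qquad\kappa=\frac{2-\lambda}4,
\]
to be read as $2(2+|z|)^{-2}$ if $\lambda=2$. We define the vector-valued measure
\begin{equation}\label{jHS}
\mathbf j^{\rm HS}=\frac{1_{\{|y|^2\le2\lambda\}}}{\pi\lambda}
\Big(\frac{\rHS(0)\,\delta(z)}{|y|^2}-\frac{\rHS(z)^2}{2\lambda}\Big)\,x\times\ez .
\end{equation}
It consists of a sheet current in the equatorial plane and a volume current circulating in the opposite direction.

The test fields must live on the scale of the atom. Fix $\ba_{sc}\in C_0^\infty(\R^3,\R^3)$. Given a transverse length $R$ and a longitudinal length $L$, put
\begin{equation}\label{test}
\ba(x)=\big(Ra_{sc,1},\,Ra_{sc,2},\,R^2L^{-1}a_{sc,3}\big)(y/R,z/L),\qquad \cJ=Z^2/L .
\end{equation}
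The weights are such that gradients are mapped to gradients. We take either $R=L=\ell$ or
\begin{equation}\label{scales}
R=\sqrt{Z/B},\qquad L=\frac1{Z\Lambda},\qquad\text{where }\Lambda=\log(e+B/Z^3).
\end{equation}

\begin{thm}\label{main}~\\
Let $\lambda>0$, $N=\lambda Z$, and let $\psi$ be any normalised ground state of $H$.
\begin{enumerate}[\normalfont(i)]
\item Take $R=L=\ell$. If $Z\to\infty$ and $B/Z^3\to0$, then
\[
\av{J(\ba)}=J^{\rm MTF}(\ba)+o(\cJ).
\]
\item Take the scales \eqref{scales}. For every $c>0$ there is $C=C(c,\lambda,\ba_{sc})$ such that for $Z\ge C$ and $B\ge cZ^3$,
\[
\big|\av{J(\ba)}-J^{\rm DM}(\ba)\big|\le CZ^{-1/12}(\log B)\,\cJ .
\]
\item Take the scales \eqref{scales} and let $\lambda\le2$. If $Z\to\infty$ and $B/Z^3\to\infty$, at any relative speed, then
\[
\frac{\av{J(\ba)}}{Z^3\log(B/Z^3)}\to\int\ba_{sc}\cdot\mathbf j^{\rm HS}.
\]
\end{enumerate}
\end{thm}

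\begin{remark}~\\
For $\lambda\le2$, and in particular for neutral atoms, the three cases exhaust all field strengths. For $\lambda>2$ the theorem determines the current as long as $\log B=o(Z^{1/12})$, and we do not identify the limit beyond that. Ground states are not expected to exist for $\lambda>2$ and large $Z$, but this is an open problem \cite{Sei}.

By scaling, $J^{\rm DM}(\ba)/\cJ$ depends only on $\lambda$, $B/Z^3$ and $\ba_{sc}$. In (iii) the current is smaller than the energy by a factor $\log(B/Z^3)$, so an error $o(|E|)$ would give no information there.
\end{remark}

\subsection{Drift and transverse density}~\\
Two further results lie behind (ii) and (iii). Call $\ba$ \emph{admissible} if $a_3=0$ and $|\nabla_y^m\partial_z^n\ba|\le C_{mn}R^{1-m}L^{-n}$ for all $m,n\ge0$. Compact support is not required. The many-body version of \eqref{JDM} is the multiplication operator
\[
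F(\ba)=Z\sum_jw(x_j,0)-\sum_{i<j}w(x_i,x_j).
\]

\begin{thm}[Drift formula]\label{drift}~\\
Let $\lambda,c>0$ and let $\ba$ be admissible for the scales \eqref{scales}. There is $C$, depending on $\lambda$, $c$ and the $C_{mn}$, such that for $Z\ge C$ and all $B\ge cZ^3$,
\[
\big|\av{J(\ba)}-\av{F(\ba)}\big|\le C\varepsilon\cJ,\qquad\varepsilon:=\sqrt{Z^{-1}\log Z}.
\]
\end{thm}

The proof starts from Fournais' virial identity \cite{F1}, \cite[Theorem~5.1]{F4}. That identity leaves a term coupling the lowest Landau band to the higher ones, which is controlled in \cite{F4} by refined confinement estimates. We remove this term by a second commutator.

\begin{thm}[Transverse density]\label{disc}~\\
Assume the hypotheses of Theorem~\ref{main}(iii), and let $\nu_0$ be the uniform probability measure on the disc $\{|y|^2\le2\lambda\}$. Then the joint law of $(y_1/R,z_1/L)$ and $(y_2/R,z_2/L)$ under $|\psi|^2$ converges weakly to the product of two copies of $\nu_0\otimes\lambda^{-1}\rHS(z)\,dz$.
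\end{thm}

For the minimisers of mean field functionals such a filling of the lowest orbitals is known \cite{LSY1,HS}. It does not carry over to $\psi$ by a comparison of energies. The transverse distribution affects $E$ only at order $Z^3\Lambda$, while the mean field error is at least of the order $Z^2\Lambda^2$ of the energy of one electron. We compare $\psi$ instead with trial states made from $\psi$ itself, in which only the transverse variables are changed.

\subsection{Organisation of the paper}~\\
Section~\ref{basic} contains a priori estimates, and Theorem~\ref{drift} is proved in Section~\ref{Sdrift}. Parts (i) and (ii) of Theorem~\ref{main} are proved in Sections~\ref{SMTF} and~\ref{SDM}. Section~\ref{Sdisc} proves Theorem~\ref{disc}, from which part (iii) is deduced in Section~\ref{SHS}.

\section{Useful inequalities}\label{basic}

Constants $C$ never depend on $Z$, $B$ or $\psi$. For a one-body operator $X$ we write $\omega(X)=\sum_j\av{X^{(j)}}$, so that $|\omega(X^*Y)|^2\le\omega(X^*X)\omega(Y^*Y)$. Let $\alpha=p_{\mathbf A,1}-ip_{\mathbf A,2}$ and $K_0=\alpha^*\alpha$. Then
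\[
[\alpha,\alpha^*]=2B,\qquad h=\hat K+p_3^2,\qquad \hat K=K_0+B(1+\sigma_3).
\]
The projection $\Pi$ onto $\ker\alpha$ acts in $y$ only, and $|\Pi(y,y')|=\frac B{2\pi}e^{-B|y-y'|^2/4}$. Let $\Pi_0=\frac12(1-\sigma_3)\Pi$ and $\Pi_>=1-\Pi_0$. On the range of $\Pi_>$ we have $h\ge2B$ and $\pA^2\le\frac32h$. The inequality $\langle\phi,|x-x_0|^{-1}\phi\rangle\le\|\phi\|\|\pA\phi\|$ therefore gives
\begin{equation}\label{high}
\Pi_>|x-x_0|^{-1}\Pi_>\le B^{-1/2}\,\Pi_>h\qquad(x_0\in\R^3).
\end{equation}

The first lemma is the starting point of Lieb's ionisation bound \cite{L,Sei}.

\begin{lemma}\label{remove}~\\
Let $W=-Z|x_1|^{-1}+\sum_{j\ge2}|x_1-x_j|^{-1}$. If $A$ is a bounded self-adjoint operator acting on the first electron, then $\re\langle A^2\psi,(h^{(1)}+W)\psi\rangle\le0$. In particular, if $f=f(z)$ is real and smooth, and $f,f'$ are bounded, then
\begin{equation}\label{tail}
\omega(fhf)+\sum_{i\ne j}\Big\langle\frac{f(z_i)^2}{|x_i-x_j|}\Big\rangle\le\omega\Big(f'^2+\frac{Zf^2}{|x|}\Big).
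\end{equation}
\end{lemma}

\begin{proof}
The operator $H-h^{(1)}-W$ commutes with $A$. On functions antisymmetric in the electrons $2,\dots,N$ it is bounded below by $E(N-1,Z,B)\ge E$. Insert this in $\langle A^2\psi,(H-E)\psi\rangle=0$. For \eqref{tail} use $\re(f^2h)=fhf-f'^2$.
\end{proof}

The next lemma is a variant of the commutator estimates in \cite[Section~3.1]{F4}. Put
\[
G(x)=\frac1{|x|\,(1+\sqrt B|x|)} .
\]

\begin{lemma}\label{comm}~\\
Suppose that $O$ acts for each $z$ as an integral operator in $y$, with $|O_z(y,y')|\le CB(1+\sqrt B|y-y'|)^{-4}$. Then for all $x_0$,
\[
\big|\langle\phi_1,[\,|x-x_0|^{-1},O]\phi_2\rangle\big|\le C\prod_{i=1,2}\langle\phi_i,G(\cdot-x_0)\phi_i\rangle^{1/2}.
\]
\end{lemma}

\begin{proof}
We may take $B=1$ and $x_0=0$. With $x'=(y',z)$, the kernel of the commutator is bounded by the symmetric expression $C(1+|y-y'|)^{-3}|x|^{-1}|x'|^{-1}$. By the Cauchy--Schwarz inequality it suffices to show that
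\[
\int(1+|y-y'|)^{-3}|x'|^{-1}dy'\le C(1+|x|)^{-1}.
\]
The integral is bounded, since $|x'|\ge|y'|$. For $|x|\ge1$ the region $|x'|\ge|x|/2$ contributes at most $C/|x|$. In the remaining region $|y-y'|\ge|x|/2$, and the contribution is at most $C|x|^{-2}$.
\end{proof}

In the rest of this section $B\ge cZ^3$, $Z$ is large, and the scales are \eqref{scales}. Then
\begin{equation}\label{rel}
\theta:=R/L\le C,\qquad BR^2=Z,\qquad ZL^{-2}=\Lambda\cJ,\qquad ZB^{-1/2}\Lambda=\theta Z^{-1/2}.
\end{equation}
For $U\ge0$ define
\[
\cV[U]=\sup_{x_0}\Big\{Z\int U(x-x_0)(\rho_\psi+\rDM)\,dx+\sum_{i\ne j}\av{U(x_i-x_j-x_0)}\Big\}.
\]

\begin{prop}\label{apriori}~
\begin{enumerate}[\normalfont(a)]
\item $\omega(h)+T[\Gamma^{\rm DM}]+\cV[\,|x|^{-1}]\le C\Lambda\cJ$.
\item Let $0\le U\le|x|^{-1}$ and $\int U(y,z)\,dz\le g_1+g_2(y/R)$, where $g_1\ge0$ is constant and $0\le g_2\in L^2(\R^2)$. Then
\[
\cV[U]\le C\big(g_1+\|g_2\|_2+Z^{-1/2}\big)\cJ .
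\]
In particular $\cV[G]\le C\varepsilon\cJ$.
\item $\omega(\hat K)\le\omega(\Pi_>h)\le C\varepsilon^2\Lambda^{-1}\cJ$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Gamma$ be a DM state and $t(y)=\tr(p_3^2\Gamma_y)$. For $k>0$ the operator $p_3^2-2k\delta(\cdot-z)$ has the single negative eigenvalue $-k^2$. Hence $t(y)-2k\rho_\Gamma(y,z)\ge-k^2\|\Gamma_y\|$, and
\[
\sup_z\rho_\Gamma(y,z)^2\le t(y)\min\{\tr\Gamma_y,B/2\pi\}.
\]
For $U$ as in (b) and $g=g_1+\|g_2\|_2$, the Cauchy--Schwarz inequality in $y$ gives
\begin{equation}\label{DMb}
\int U(x-x_0)\rho_\Gamma\,dx\le Cg\sqrt{Z\,T[\Gamma]}.
\end{equation}

Let $\phi$ be a normalised antisymmetric function of at most $N$ electrons, with one-particle density matrix $\gamma\le1$. As in \cite{LSY1}, $\Gamma^\phi_y(z,z')=(\Pi_0\gamma\Pi_0)(y,z;y,z')$ is a DM state, because $\Pi(y,y)=B/2\pi$. Moreover $T[\Gamma^\phi]\le\mathfrak t:=\langle\phi,\sum h^{(j)}\phi\rangle$. From $U\le2\Pi_0U\Pi_0+2\Pi_>U\Pi_>$, \eqref{DMb} and \eqref{high} we get, now for any normalisation of $\phi$,
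\begin{equation}\label{Qb}
\Big\langle\phi,\sum_jU(x_j-x_0)\phi\Big\rangle\le Cg\|\phi\|\sqrt{Z\mathfrak t}+2B^{-1/2}\mathfrak t .
\end{equation}
Apply this to $\psi$. Apply it also to $\psi$ with the position and spin of one electron frozen, and integrate over the frozen variables. With $\cT=\omega(h)+T[\Gamma^{\rm DM}]$ the outcome is
\begin{equation}\label{Vb}
\cV[U]\le CgZ^{3/2}\cT^{1/2}+CZB^{-1/2}\cT .
\end{equation}

We have $|x|^{-1}\le U+L^{-1}$ for $U=1_{\{|z|\le L\}}|x|^{-1}$, and $\int U\,dz\le C\Lambda+2\log_+(R/|y|)$. Since $E\le0$ and $E^{\rm DM}\le0$,
\[
\cT\le\cV[\,|x|^{-1}]\le C\Lambda Z^{3/2}\cT^{1/2}+CZ^{-1/2}\cT+C\cJ .
\]
This proves (a). Then (b) follows from \eqref{Vb} and \eqref{rel}. For $G$ we have $\int G\,dz\le C\log(1+(\sqrt B|y|)^{-1})$. Splitting at $|y|=R$, we may take $g_1=CZ^{-1/2}$ and $\|g_2\|_2\le C\varepsilon$.

For (c) use Lemma~\ref{remove} with $A=\Pi_>$. With all projections acting on the first electron it gives
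\[
\omega(\Pi_>h)\le-N\langle\Pi_>\psi,W\Pi_>\psi\rangle+N|\langle\Pi_>\psi,[W,\Pi_0]\psi\rangle|.
\]
By \eqref{high} the first term is at most $ZB^{-1/2}\omega(\Pi_>h)$. By Lemma~\ref{comm} with $O=\Pi$, and \eqref{high} again, the second is at most $C\big(ZB^{-1/2}\omega(\Pi_>h)\,\cV[G]\big)^{1/2}$. Thus $\omega(\Pi_>h)\le CZB^{-1/2}\varepsilon\cJ$, and \eqref{rel} gives (c).
\end{proof}

\section{Proof of Theorem~\ref{drift}}\label{Sdrift}

\subsection{Reduction to admissible fields}~\\
We use the virial identity $\av{[H,X^{(j)}]}=0$, understood in the sense of forms. When $X$ is of first order in $\pA$, with coefficients that are bounded together with their derivatives, the commutator may be computed on $C_0^\infty$. Indeed, by Hardy's inequality all the resulting forms are continuous in the graph norm of $H$.

Since $J(\nabla\chi)=iB[H,\sum_j\chi(x_j)]$, we have
\begin{equation}\label{gauge}
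\av{J(\nabla\chi)}=0
\end{equation}
for $\chi\in C_0^\infty$. By cutting off and dominated convergence, this extends to smooth $\chi$ with bounded gradient. In particular, constant fields do not contribute. If $\ba$ is given by \eqref{test}, put $\chi_{sc}=\int_{-\infty}^za_{sc,3}(y,t)\,dt$ and
\begin{equation}\label{perp}
\ba'(x)=R\,\ba'_{sc}(y/R,z/L),\qquad\ba'_{sc}=\ba_{sc}-\nabla\chi_{sc}.
\end{equation}
Then $\ba'$ is admissible and $\ba-\ba'$ is a gradient, so $\av{J(\ba)}=\av{J(\ba')}$.

\subsection{Splitting the current}~\\
The following localised estimate holds for any scales with $R\le CL$ and $BR^2\ge1$.

\begin{prop}\label{local}~\\
Let $\ba$ be admissible with $\ba(0)=0$. Let $f=f(z)$ be smooth with bounded derivatives, $0\le f\le1$, and $f=1$ near the support of $\ba$. Put $\cK_f=\omega(f\hat Kf)$ and $\cT_f=\omega(fhf)+NL^{-2}$. Then
\[
|\av{J(\ba)}-\av{F(\ba)}|\le C\sqrt{\cK_f\cT_f}+C\sum_j\Big\langle f(z_j)^2\Big(ZG(x_j)+\sum_{i\ne j}G(x_j-x_i)\Big)\Big\rangle .
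\]
\end{prop}

\begin{proof}
Call a term \emph{small} if it is bounded by $C\sqrt{\cK_f\cT_f}$. Note that $\cK_f\le\cT_f$, and that each one-body operator $X$ estimated below satisfies $X=fXf$. Let $u=a_1+ia_2$, $g=b_1+ib_2=i\partial_zu$ and $\sigma_-=\frac12(\sigma_1-i\sigma_2)$. A direct calculation gives
\begin{equation}\label{split}
\av{J(\ba)}=2B\re\omega(u\alpha)+B\,\omega(b_3(1+\sigma_3))+2B\re\omega(g\sigma_-).
\end{equation}

\noindent{\bf The spin terms.}
The second term of \eqref{split} is small because $|b_3|\le C$. For the third, $g\sigma_-$ commutes with $V$, and
\[
[h,g\sigma_-]=-2Bg\sigma_-+S\sigma_-,\qquad S=-2i\,\pA\cdot\nabla g+\Delta g .
\]
So $2B\omega(g\sigma_-)=\omega(S\sigma_-)$. Since $|\nabla g|\le C/L$ and $|\Delta g|\le C/(RL)$,
\[
\omega(fSS^*f)\le CL^{-2}(\cT_f+BN)\le CB\cT_f .
\]
Also $\omega(f\sigma_-^*\sigma_-f)\le\cK_f/2B$. Hence the third term is small.

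\noindent{\bf The first commutator.}
Put $u_1=[\alpha^*,u]=-i(\partial_1+i\partial_2)u$. Then
\begin{align*}
[h,u\alpha]&=-2Bu\alpha+\alpha^*[\alpha,u]\alpha+u_1\alpha^2+(-2ip_3\,\partial_zu+\partial_z^2u)\alpha,\\
\re\,[V,(u\alpha)^{(j)}]&=\ta(x_j)\cdot\nabla_{x_j}V .
\end{align*}
The last expression sums to $F(\ba)$, because $\ta(0)=0$. The functions $[\alpha,u]$, $\partial_zu$ and $L\partial_z^2u$ are bounded by $C$, so the terms containing them are small. The virial identity therefore shows that, up to small terms,
\[
2B\re\omega(u\alpha)=\av{F(\ba)}+\re\omega(u_1\alpha^2).
\]
On the range of $1-\Pi$ we have $\alpha\alpha^*\le2K_0$ and $R^{-2}\le K_0$. Hence $\|\alpha^*\bar u_1(1-\Pi)\phi\|\le C\|\alpha\phi\|$, and $\omega((1-\Pi)u_1\alpha^2)$ is small. Only $\omega(\Pi u_1\alpha^2)$ remains.

\noindent{\bf The second commutator.}
Define
\[
O=\Pi\,u_1\,(K_0+4B)^{-1}\alpha^2 .
\]
Both $O$ and $O^*$ are bounded and preserve the domain of $h$. From $K_0\Pi=0$ and $\alpha^2K_0=(K_0+4B)\alpha^2$ we obtain $[\hat K,O]=-\Pi u_1\alpha^2$. The virial identity for $O$ thus reads
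\begin{equation}\label{second}
\omega(\Pi u_1\alpha^2)=\omega(-2ip_3\,\partial_zO+\partial_z^2O)+\sum_j\av{[V,O^{(j)}]}.
\end{equation}
Here $\|(\partial_z^nO)\phi\|\le CL^{-n}B^{-1/2}\|\alpha\phi\|$ and $L^{-1}B^{-1/2}\le C$. So the first term on the right is small.

Lemma~\ref{comm} bounds the last term in the required way, once we have checked its hypothesis. Scale to $B=1$. Then all $y$-derivatives of $u_1$ are uniformly bounded, because $BR^2\ge1$. Magnetic translations commute with $\alpha$ and $\alpha^*$, so
\[
|O_z(y,y+\cdot)|=\big|\alpha^{*2}(K_0+4)^{-1}\big[\bar u_1(y+\cdot,z)\,\Pi(\cdot,0)\big]\big| .
\]
The function in square brackets stays in a bounded subset of the Schwartz space $\mathcal S(\R^2)$ as $y$ and $z$ vary. The bounded operator $(K_0+4)^{-1}$ commutes with $-\Delta+|y|^2/4$ and is therefore continuous on $\mathcal S(\R^2)$. So is $\alpha^*$. Thus the kernel decays faster than any power of $|y-y'|$, uniformly.
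\end{proof}

\begin{proof}[Proof of Theorem~\ref{drift}]
Subtracting $\ba(0)$ from $\ba$ changes neither $\av{J(\ba)}$ nor $F(\ba)$. Apply Proposition~\ref{local} with $f=1$. By Proposition~\ref{apriori} we have $\cK_1\cT_1\le C\varepsilon^2\cJ^2$ and $\cV[G]\le C\varepsilon\cJ$.
\end{proof}

\section{Current in MTF-theory}\label{SMTF}

Here $R=L=\ell$, and $\cJ$ is of the order of $|E|$. We need two facts from \cite{F4}. First, $J^{\rm MTF}(\ba)$ depends on $\ba$ only through $b_3$ \cite[Theorem~6.1]{F4}. Second, Theorem~\ref{main}(i) holds for all ground states if $\ba_{sc}\in C_0^\infty$ and $a_{sc,3}=0$ \cite[Theorems 5.1, 6.3, 7.1, 8.1, 9.1]{F4}. (It is assumed there that $B/Z^{4/3}$ converges in $[0,\infty]$, which we can arrange by passing to subsequences.) The field $\ba'$ of \eqref{perp} need not have compact support, so we must estimate its tail.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
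Let $\phi\in C_0^\infty(\R)$ equal $1$ on $[-3,3]$. For fixed $n\ge1$ write $\ba'=\ba^<+\ba^>$ with $\ba^<=\phi(z/n\ell)\ba'$. The third component of $\curl\ba^<$ is $\phi(z/n\ell)b_3$, which equals $b_3$ if $n$ is large. Hence $\av{J(\ba^<)}=J^{\rm MTF}(\ba)+o(\cJ)$.

The field $\ba^>$ is admissible uniformly in $n$, and it vanishes for $|z|\le3n\ell$. Choose $f$ equal to $0$ for $|z|\le n\ell$ and to $1$ for $|z|\ge2n\ell$, with $|f'|\le C/\ell$. Since $B\ll Z^3$, we have $N\ell^{-2}=o(\cJ)$. So \eqref{tail} gives
\[
\Sigma:=\cT_f+Z\omega(f^2/|x|)+\sum_{i\ne j}\av{f(z_i)^2|x_i-x_j|^{-1}}\le C\cJ/n+o(\cJ).
\]
The kernel $w$ of $\ba^>$ satisfies $|w(x,x')|\le C(f(z)^2+f(z')^2)/|x-x'|$, so $|\av{F(\ba^>)}|\le C\Sigma$. If $B\ell^2\ge1$, Proposition~\ref{local} now yields $|\av{J(\ba^>)}|\le C\Sigma$. If $B\ell^2<1$, the same bound follows from the definition of $J$:
\[
|\av{J(\ba^>)}|\le CB\big(\ell\sqrt{N(\cT_f+BN)}+N\big)\le C\cT_f .
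\]
Let $Z\to\infty$ and then $n\to\infty$.
\end{proof}

\section{Current in DM-theory}\label{SDM}

In this section $B\ge cZ^3$, the scales are \eqref{scales}, and $\rho=\rDM$. Note that $\Lambda+\log Z\le C\log B$.

The functional $J^{\rm DM}$ vanishes on gradients. Indeed, by the symmetry of $\rho$ we may average $\chi$ over rotations about the $z$-axis. After that, the kernel $w$ of $\nabla\chi$ is odd under reflection in a plane containing the axis. By \eqref{perp} we may therefore assume that $\ba$ is admissible, and by Theorem~\ref{drift} it remains to compare $\av{F(\ba)}$ with $J^{\rm DM}(\ba)$.

\subsection{Smearing the charges}~\\
Let $k$ denote either of the symmetric kernels $|x-x'|^{-1}$ and $w(x,x')$. In both cases $|k|\le C|x-x'|^{-1}$ and $|\nabla k|\le C|x-x'|^{-2}$.

\begin{lemma}\label{shift}~\\
Let $Z^{-1}\le\delta\le1$, and let $q,q'$ be of the form $\xi+t\ez$ with $|\xi|\le2B^{-1/2}$ and $|t|\le2\delta L$. Then for all $x_0$ and $\varrho\in\{\rho_\psi,\rho\}$, the two quantities
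\[
\sum_{i\ne j}\av{k(x_i+q,x_j+q')-k(x_i,x_j)},\qquad Z\int\big(k(x+q,x_0)-k(x,x_0)\big)\varrho\,dx
\]
are bounded in modulus by $C\sqrt\delta\,(\log B)\cJ$.
\end{lemma}

\begin{proof}
Using the bound on $\nabla k$ when $|x-x'|\ge8B^{-1/2}$, and the bound on $k$ otherwise, we get
\[
|k(x+\xi,x'+\xi')-k(x,x')|\le CG(x-x')+CG(x-x'+\xi-\xi').
\]
So the shifts $\xi,\xi'$ cost at most $C\cV[G]\le C\varepsilon\cJ$, which is within the claimed bound. At the same cost we may replace $k$ by $k_>=k1_{\{|x-x'|>B^{-1/2}\}}$.

It remains to treat the shifts along $\ez$. Since $|k_>|\le C(|z-z'|+B^{-1/2})^{-1}$, the one-dimensional inequality $\|\phi\|_\infty^2\le\|\phi\|\|\phi'\|$ gives
\[
\int|k_>(x_1,x_2)||\phi|^2\le C(\log B)\|\phi\|\|\partial_{z_1}\phi\|+CL^{-1}\|\phi\|^2 .
\]
Let $\tilde\psi$ be $\psi$ translated by $t$ in $z_1$ and by $t'$ in $z_2$. By Proposition~\ref{apriori}(a), $\|\partial_{z_1}\psi\|\le C/L$, and so $\|\psi-\tilde\psi\|\le C\delta$. The right side above is then at most $CL^{-1}\log B$ for $\phi=\psi$ or $\tilde\psi$, and at most $C\delta L^{-1}\log B$ for $\phi=\psi-\tilde\psi$. By the Cauchy--Schwarz inequality, the expectations of $k_>$ in $\psi$ and $\tilde\psi$ differ by at most $C\sqrt\delta L^{-1}\log B$. Summing over pairs proves the first bound.

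For the second bound, repeat the argument with $\sqrt{\varrho/N}$ in place of $\psi$. Its $z$-derivative has norm at most $C/L$ by the Hoffmann-Ostenhof inequality \cite{HO}.
\end{proof}

We now smear the electrons in the manner of Onsager \cite{O}. Let $\eta_\delta$ be the law of $\xi+t\ez$, where $\xi$ and $t$ are independent and uniform in $\{|\xi|\le B^{-1/2}\}\subset\R^3$ and $[-\delta L,\delta L]$. The potential of the ball is at most $C(|x|+B^{-1/2})^{-1}$, so
\begin{equation}\label{self}
D(\eta_\delta)\le C(\delta L)^{-1}\log B .
\end{equation}
Fix $\delta=Z^{-2/3}$, and put $\mu=\sum_j\eta_\delta(\cdot-x_j)$ and $\mathcal R=Z^{-1/3}(\log B)\cJ$. Using Lemma~\ref{shift} for the terms $i\ne j$ and \eqref{self} for the terms $i=j$, we obtain
\begin{equation}\label{smear}
\Big|\sum_{i<j}\av{k(x_i,x_j)}-\frac12\Big\langle\iint k\,d\mu\,d\mu\Big\rangle\Big|\le C\mathcal R .
\end{equation}

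\begin{lemma}\label{coul}~\\
We have $\av{D(\mu-\rho)}\le C\mathcal R$.
\end{lemma}

\begin{proof}
Write $D(\mu)=D(\mu-\rho)+2D(\mu,\rho)-D(\rho)$. By Lemma~\ref{shift}, $2\av{D(\mu,\rho)}$ differs from $\omega(\rho*|x|^{-1})$ by at most $C\mathcal R$. Together with \eqref{smear} this gives
\[
E\ge\omega(h+V_{\rm eff})-D(\rho)+\av{D(\mu-\rho)}-C\mathcal R .
\]
For $v=|x-x_0|^{-1}$, \eqref{high} and Proposition~\ref{apriori}(a),(c) give
\[
Z|\omega(v-\Pi_0v\Pi_0)|\le Z\omega(\Pi_>v\Pi_>)+2Z\sqrt{\omega(\Pi_>v\Pi_>)\,\omega(v)}\le C\varepsilon\cJ .
\]
Hence $\omega(h+V_{\rm eff})\ge T[\Gamma^\psi]+\int V_{\rm eff}\rho_{\Gamma^\psi}-C\mathcal R$. The derivative of the DM-functional at $\Gamma^{\rm DM}$ in the direction $\Gamma^\psi-\Gamma^{\rm DM}$ is non-negative, that is,
\[
T[\Gamma^\psi]+\int V_{\rm eff}\,\rho_{\Gamma^\psi}\ge E^{\rm DM}+D(\rho).
\]
Thus $\av{D(\mu-\rho)}\le E-E^{\rm DM}+C\mathcal R$, and \eqref{upper} finishes the proof.
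\end{proof}

\subsection{Proof of Theorem~\ref{main}(ii)}~\\
{\bf The interaction term.}
For real $g\in C_0^\infty$ and $\phi=g*|x|^{-1}$, integration by parts gives
\[
\iint w\,g\,g=-2\int g\,\ta\cdot\nabla\phi=\frac1{2\pi}\int\Big(\tfrac12(\operatorname{div}\ta)|\nabla\phi|^2-\nabla\phi\cdot(\nabla\ta)\nabla\phi\Big).
\]
(This is the stress tensor identity used in \cite{Ser}; compare \cite[Lemma~8.2]{F4}.) Since $|\nabla\ta|\le C$ and $\int|\nabla\phi|^2=8\pi D(g)$, polarisation yields $|\iint w\,g_1g_2|\le C\sqrt{D(g_1)D(g_2)}$. By approximation this holds whenever $D(|g_i|)<\infty$.

Take $g_1=\mu-\rho$ and $g_2=\mu+\rho$. Lemma~\ref{coul} and Proposition~\ref{apriori}(a) give $\av{D(g_2)}\le C(\log B)\cJ$. With \eqref{smear} we find
\[
\Big|\sum_{i<j}\av{w(x_i,x_j)}-\frac12\iint w\,\rho\,\rho\Big|\le CZ^{-1/6}(\log B)\cJ .
\]

\noindent{\bf The nuclear term.}
Let $w_0=w(\cdot,0)$, $\delta'=Z^{-1/6}$ and $w_1=w_0*\eta_{\delta'}$. By Lemma~\ref{shift},
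\[
Z\Big|\int w_0\,(\rho_\psi-\rho)-\Big\langle\int w_1\,(\mu-\rho)\Big\rangle\Big|\le C\sqrt{\delta'}(\log B)\cJ .
\]
Since $|\nabla w_0|\le C|x|^{-2}$ and $|x|^{-2}*|x|^{-2}=\pi^3|x|^{-1}$, we have $\|\nabla w_1\|_2^2\le CD(\eta_{\delta'})$. By \eqref{self} and Lemma~\ref{coul},
\[
Z\Big|\Big\langle\int w_1(\mu-\rho)\Big\rangle\Big|\le CZ\|\nabla w_1\|_2\av{D(\mu-\rho)}^{1/2}\le C\frac{Z^{-1/6}}{\sqrt{\delta'}}(\log B)\cJ .
\]
Both bounds equal $CZ^{-1/12}(\log B)\cJ$. This proves (ii).\qed

\section{Proof of Theorem~\ref{disc}}\label{Sdisc}

From now on the hypotheses of Theorem~\ref{main}(iii) are in force, so $\theta\to0$. We measure $y$ in units of $R$ and $z$ in units of $L$. Let $\Psi$ be the rescaled, normalised ground state and $\E$ the expectation with respect to $|\Psi|^2$. We write $Y=(y_1,\dots,y_N)$, $y_{12}=y_1-y_2$ and $z_{12}=z_1-z_2$. By Proposition~\ref{apriori}(a), $\|\partial_{z_1}\Psi\|\le C$.

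The Coulomb potential becomes $L^{-1}v_{|y|}(z)$, where
\begin{equation}\label{layer}
v_r(z)=\frac1{\sqrt{\theta^2r^2+z^2}}=2\int_r^\infty d_{\theta s}(z)\frac{ds}s,\qquad d_s(z)=\frac{s^2}{2(s^2+z^2)^{3/2}} .
\end{equation}
The functions $d_s$ form an approximate identity, with $\int d_s=1$ and $\int|z|d_s=s$. Proposition~\ref{apriori}(b), with $g_1=0$ and $g_2=2\log_+(t/|y|)$, gives
\begin{equation}\label{core}
\E\big(v_{|y_1|}(z_1)-v_t(z_1)\big)_+\le C(t+Z^{-1/2}).
\end{equation}
For $k=k(Y,z_1,z_2)$ let $\|k\|_*=\sup_{Y,z_2}\int|k|\,dz_1$. The Sobolev inequality in $z_1$ gives
\begin{equation}\label{sob}
\int|k||\Phi|^2\le\|k\|_*\|\Phi\|\|\partial_{z_1}\Phi\| .
\end{equation}
Finally, let $\varphi=\sqrt{\rHS/\lambda}$, and let $P_j$ be the projection onto $\varphi$ in the variable $z_j$. The explicit formula for $\rHS$ yields
\begin{equation}\label{c12}
c_1:=\varphi(0)^2=\frac12-\frac\lambda8\;>\;c_2:=\lambda\int\varphi^4=\frac\lambda4-\frac{\lambda^2}{12}.
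\end{equation}

\subsection{Condensation along the field}

\begin{lemma}\label{BEC}~\\
We have $\|(1-P_1)\Psi\|\to0$, and $\theta|y_1|\to0$ in probability.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence of any given subsequence. Dropping $\hat K\ge0$, we have
\[
\frac E{Z^3\Lambda^2}\ge\lambda\|\partial_{z_1}\Psi\|^2-\frac\lambda\Lambda\E v_{|y_1|}(z_1)+\frac{\lambda(N-1)}{2Z\Lambda}\E v_{|y_{12}|}(z_{12}).
\]
Let $r_*=\theta^{-1}\Lambda^{-1/2}$, so that $v_{r_*}\le\Lambda^{1/2}$ and $2\Lambda^{-1}\log r_*\to1$. Put $I_j^s=1_{\{|y_j|\le s\}}$. By \eqref{layer},
\[
v_{|y_1|}\le(v_{|y_1|}-v_1)_++2\int_1^{r_*}I_1^sd_{\theta s}\frac{ds}s+v_{r_*},\qquad
v_{|y_{12}|}\ge2\int_1^{r_*}I_1^sI_2^sd_{2\theta s}\frac{ds}s .
\]
Consider
\[
e(s)=\lambda\|\partial_{z_1}\Psi\|^2-\lambda\,\E\big[I_1^sd_{\theta s}(z_1)\big]+\frac{\lambda^2}2\E\big[I_1^sI_2^sd_{2\theta s}(z_{12})\big].
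\]
Its three terms are bounded, by \eqref{sob}. By \eqref{core} and \eqref{EHS}, the average of $e(s)$ over $[1,r_*]$ with respect to $ds/s$ is at most $E^{\rm HS}+o(1)$. We can therefore choose $s\le r_*$ with $e(s)\le E^{\rm HS}+o(1)$. Note that $\theta s\to0$.

Let $\gamma_Z$ be $\lambda$ times the reduced density matrix of $I_1^s\Psi$ in the variable $z_1$, and let $\rho_Z$ be its density. Since $\tr(1+p_3^2)\gamma_Z\le C$, we may assume that $(1+p_3^2)^{1/2}\gamma_Z(1+p_3^2)^{1/2}$ converges weak-$*$ in the trace class. This defines a limit $\gamma$ of $\gamma_Z$, with density $\rho$, such that
\[
\tr\gamma\le\lambda,\qquad\tr p_3^2\gamma\le\liminf\lambda\|\partial_{z_1}\Psi\|^2,\qquad\rho_Z\to\rho\text{ pointwise}.
\]
The functions $\sqrt{\rho_Z}$ are bounded in $H^1$, so the $\rho_Z$ are uniformly $\frac12$-H\"older continuous. Hence the second term of $e(s)$ tends to $-\rho(0)$.

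For the same reason, the density of $z_{12}$ under $I_1^sI_2^s|\Psi|^2$ is uniformly $\frac12$-H\"older continuous. In the third term we may thus replace $d_{2\theta s}$ by $d_t$, for fixed $t>0$, at the cost $C\sqrt t+o(1)$. The kernel $d_t$ is bounded, and it is positive definite because it is a mixture of Gaussians. Jensen's inequality for the random measure $Z^{-1}\sum_jI_j^s\delta_{z_j}$, whose mean is $\rho_Z$, gives
\[
\lambda^2\E\big[I_1^sI_2^sd_t(z_{12})\big]\ge\iint d_t(z-z')\rho_Z(z)\rho_Z(z')\,dz\,dz'-\frac C{tZ}.
\]
Using Fatou's lemma and then letting $t\to0$, we conclude that
\[
\tr p_3^2\gamma-\rho(0)+\tfrac12\textstyle\int\rho^2\le E^{\rm HS}.
\]
Since $\tr p_3^2\gamma\ge\int|(\sqrt\rho)'|^2$, it follows that $\rho=\lambda\varphi^2$ and $\tr p_3^2\gamma=\lambda\int\varphi'^2$.

Write $\gamma=\sum_n|\varphi g_n\rangle\langle\varphi g_n|$. Then $\sum|g_n|^2=\lambda$, and so $\tr p_3^2\gamma=\lambda\int\varphi'^2+\sum\int\varphi^2|g_n'|^2$. The $g_n$ are therefore constant, and $\gamma=\lambda|\varphi\rangle\langle\varphi|$. This means that $\|P_1I_1^s\Psi\|\to1$, which implies both claims.
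\end{proof}

\begin{lemma}\label{fact}~\\
Uniformly for $\|k\|_*\le1$,
\begin{equation}\label{factor}
\E\,k(Y,z_1,z_2)=\E\iint k(Y,z,z')\varphi(z)^2\varphi(z')^2\,dz\,dz'+o(1).
\end{equation}
For every bounded integrable $g\ge0$ on $\R^2$,
\begin{equation}\label{pauli}
\limsup\E\,g(y_1)\le\frac1{2\pi\lambda}\int g .
\end{equation}
\end{lemma}

\begin{proof}
The identity \eqref{factor} is exact if $\Psi$ is replaced by $\Psi_0=P_1P_2\Psi$. By \eqref{sob} and the Cauchy--Schwarz inequality, this replacement changes either side by at most $C\|\Psi-\Psi_0\|^{1/2}$, which tends to $0$.

Lemma~\ref{BEC} and Proposition~\ref{apriori}(c) give $\|\Psi-P_1\Pi_0^{(1)}\Psi\|\to0$. In the present units $\Pi(y,y)=Z/2\pi$, so the one-body operator $P\Pi_0g\Pi_0P$ has trace $\frac Z{2\pi}\int g$. By the Pauli principle its expectation in $\Psi$ is at most $N^{-1}$ times this trace. This proves \eqref{pauli}.
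\end{proof}

\subsection{Trial states}~\\
As in \cite{BSY}, we regard $Y$ as a parameter for the motion along the field. Let $\phi_m$, $m\ge0$, be the angular momentum basis of $\ker\alpha$ in $L^2(\R^2)$. Under $|\phi_m|^2$ the polar angle is uniform, and $Z|y|^2/2$ has the Gamma distribution with parameter $m+1$.

\begin{lemma}\label{trial}~\\
Let $m_1(Y),\dots,m_N(Y)$ be distinct non-negative integers depending measurably on $Y$. Given all the positions $(y_j,z_j)$, draw $y_1',\dots,y_N'$ independently, with densities $|\phi_{m_j(Y)}|^2$. Then
\[
\E\,V(y_1,z_1,\dots,y_N,z_N)\le\E\,V(y_1',z_1,\dots,y_N',z_N).
\]
\end{lemma}

\begin{proof}
Fix $Y$, and let $\Phi=|\Psi(Y,\cdot)|/\|\Psi(Y,\cdot)\|$. For almost every $Y$ this is a non-negative function in $H^1(\R^N)$. Take as trial state the antisymmetrisation of $\Phi\prod_j\phi_{m_j}(y_j')$, with all spins down. The $\phi_{m_j}$ are orthonormal, so the energy of this state is that of the product function minus one exchange term for each pair $i<j$.

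Put $g=\bar\phi_{m_i}\phi_{m_j}$, and let $\Phi_{ij}$ be $\Phi$ with $z_i$ and $z_j$ interchanged. The exchange term is
\[
L^{-1}\int\Phi\,\Phi_{ij}\Big(\iint g(y)\,\overline{g(y')}\,v_{|y-y'|}(z_i-z_j)\,dy\,dy'\Big)dz_1\cdots dz_N .
\]
It is non-negative, since $y\mapsto v_{|y|}(z)$ is a mixture of Gaussians. Hence $E$ is at most the energy of the product function. Now average over $Y$. Since $|\nabla_z|\Psi||\le|\nabla_z\Psi|$, we obtain $E\le\omega(p_3^2)+\E V(y_1',z_1,\dots)$. On the other hand, $E\ge\omega(p_3^2)+\E V(y_1,z_1,\dots)$.
\end{proof}

Choosing the orbitals $0,\dots,N-1$ would move distant electrons over arbitrarily many scales, and \eqref{factor} would not apply. We therefore contract by a bounded factor only. Fix $M\ge2$, let $n_j\in\{1,\dots,N\}$ be the rank of $|y_j|$ in increasing order, and put
\[
m_j=n_j-1+\Big\lfloor\frac{Z|y_j|^2}{2M^2}\Big\rfloor,\qquad\tau_j=\frac{n_j}N,\qquad\varrho_j^2=\frac{2(m_j+1)}Z .
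\]
Ties have probability zero, the $m_j$ are distinct, and the triples $(y_j,z_j,y_j')$ are exchangeable. Moreover
\begin{equation}\label{radii}
\max\big\{2\lambda\tau_j,M^{-2}|y_j|^2\big\}\le\varrho_j^2\le2\lambda\tau_j+M^{-2}|y_j|^2\le\varrho_j^2+2/Z .
\end{equation}
Write $y_j'=\varrho_j\beta_je^{i\vartheta_j}$ with $\beta_j>0$. Then $\beta_j^2$ is a Gamma variable divided by its mean, so $\E[\log^2\beta_j\,|\,Y]\le C/n_j$. In particular,
\[
\Omega=|\log\beta_1|+|\log\beta_2|+\big|\log|\sin(\vartheta_1-\vartheta_2)|\big|
\]
satisfies $\E[\Omega^2|Y]\le C$. With $r=\max\{|y_1|,1/M\}$ and $r'=|y_1'-y_2'|$, define
\[
\xi=\log\max\Big\{\frac{|y_1'|}r,\frac1M\Big\},\qquad
\zeta=\log\max\Big\{\frac{|y_{12}|}{r'},\frac1M\Big\}.
\]
Let $s_j=\min\{\log_+|y_j|,\log M\}$. We have $|y_{12}|\le2\max_j|y_j|$ and $r'\ge|y_j'||\sin(\vartheta_1-\vartheta_2)|$ for $j=1,2$. Together with \eqref{radii} this gives
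\begin{align}
|\xi|+|\zeta|&\le C_M+2\Omega,\label{b0}\\
\xi&\le-s_1+\log_+(1/r)+\Omega+C,\label{b1}\\
\zeta&\le s_1+s_2+|\log\tau_1|+|\log\tau_2|+\Omega+C.\label{b2}
\end{align}
Here and below $C$ does not depend on $M$.

\begin{lemma}\label{key}~\\
For each fixed $M$,
\[
\liminf\big(c_1\E\xi+\tfrac12c_2\E\zeta\big)\ge-C/M .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{trial} and exchangeability give
\[
0\le\E\big(v_{|y_1|}-v_{|y_1'|}\big)(z_1)+\frac{N-1}{2Z}\E\big(v_{r'}-v_{|y_{12}|}\big)(z_{12}).
\]
Now $v_t$ decreases in $t$, while $re^\xi\ge|y_1'|$ and $r'e^\zeta\ge|y_{12}|$. Using \eqref{core} with $t=1/M$, and then \eqref{layer}, we get
\[
-\frac CM-o(1)\le\E\int_0^\xi d_{\theta re^t}(z_1)\,dt+\frac{N-1}{2Z}\E\int_0^\zeta d_{\theta r'e^t}(z_{12})\,dt .
\]
Average first over $y_1'$ and $y_2'$. By \eqref{b0} the resulting kernels have $\|k\|_*\le C_M$, so \eqref{factor} applies. By Lemma~\ref{BEC} and \eqref{radii}, $\theta r$ and $\theta r'$ tend to $0$ in probability. Also $\xi$ and $\zeta$ are bounded in $L^2$, and $\varphi^2$ is bounded and uniformly continuous. The right side is therefore $\varphi(0)^2\E\xi+\frac\lambda2(\int\varphi^4)\E\zeta+o(1)$.
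\end{proof}

\subsection{Finishing the proof}~\\
{\bf Tightness.}
Insert \eqref{b1} and \eqref{b2} in Lemma~\ref{key}. We have $\E|\log\tau_j|\le1$, and $\limsup\E\log_+(1/r)\le C$ by \eqref{pauli}. Hence
\begin{equation}\label{tight}
(c_1-c_2)\limsup\E\min\{\log_+|y_1|,\log M\}\le C .
\end{equation}
Since $c_1>c_2$ and $M$ is arbitrary, the laws of $y_1$ are tight.

\noindent{\bf The limiting inequality.}
Pass to any subsequence along which $(y_j,\tau_j,\vartheta_j)_{j=1,2}$ converges in law, and use the same letters for the limit. Let $\nu_1$ and $\nu_2$ be the limiting laws of $y_1$ and of $(y_1,y_2)$. By \eqref{pauli} and \eqref{tight},
\begin{equation}\label{nu1}
\nu_1\le\frac{dy}{2\pi\lambda},\qquad\int\big|\log|y|\big|\,d\nu_1<\infty .
\end{equation}
In the limit $\tau_1,\tau_2,\vartheta_1,\vartheta_2$ are independent and uniform. So the points $y_j^0=\sqrt{2\lambda\tau_j}\,e^{i\vartheta_j}$ are independent, with law $\nu_0$.

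Since $\beta_j\to1$ in probability, \eqref{radii} shows that $y_j'$ converges, jointly with the other variables, to $(2\lambda\tau_j+M^{-2}|y_j|^2)^{1/2}e^{i\vartheta_j}$. By \eqref{b0}, $\E\xi$ and $\E\zeta$ converge as well. Thus Lemma~\ref{key} holds for the limit variables.

Now let $M\to\infty$. By \eqref{b1}, \eqref{b2} and \eqref{nu1}, $\xi$ and $\zeta$ have integrable upper bounds independent of $M$. Fatou's lemma gives
\begin{equation}\label{limit}
c_1\E\log\frac{|y_1^0|}{|y_1|}+\frac{c_2}2\E\log\frac{|y_1-y_2|}{|y_1^0-y_2^0|}\ge0 .
\end{equation}
In particular $\log|y-y'|$ is $\nu_2$-integrable.

\noindent{\bf Identification of the limit.}
Put
\begin{align*}
\varpi&=\nu_2-\nu_1\otimes\nu_0-\nu_0\otimes\nu_1+\nu_0\otimes\nu_0,\\
U(y)&=c_1\log|y|-c_2\int\log|y-y'|\,d\nu_0(y').
\end{align*}
Then \eqref{limit} says that
\begin{equation}\label{two}
\int U\,d(\nu_1-\nu_0)+\frac{c_2}2\iint\log\frac1{|y-y'|}\,d\varpi\le0 .
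\end{equation}
By Newton's theorem $U$ is radial, with $|y|\,\partial_{|y|}U=c_1-c_2\min\{1,|y|^2/2\lambda\}$. This is positive by \eqref{c12}. In view of \eqref{nu1}, the bathtub principle shows that the first term of \eqref{two} is non-negative and vanishes only if $\nu_1=\nu_0$.

For bounded continuous $g$,
\[
\iint g(y)\overline{g(y')}\,d\varpi=\lim\E\Big|\frac1N\sum_jg(y_j)-\int g\,d\nu_0\Big|^2\ge0 .
\]
So $Q(p,p')=\iint e^{ip\cdot y-ip'\cdot y'}d\varpi$ is a continuous positive semidefinite kernel. Since $\varpi$ has total mass zero,
\[
\iint\log\frac1{|y-y'|}\,d\varpi=\int_0^\infty\frac{dt}{2t}\iint e^{-t|y-y'|^2}d\varpi .
\]
The inner integral is a Gaussian average of $Q(p,p)$. The second term of \eqref{two} is therefore non-negative too. It vanishes only if $Q(p,p)=0$ for all $p$, in which case $Q=0$ and $\varpi=0$.

By \eqref{two} both terms vanish, and so $\nu_2=\nu_0\otimes\nu_0$. The limit does not depend on the subsequence. Since $\|\Psi-P_1P_2\Psi\|\to0$, Theorem~\ref{disc} follows.\qed

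\section{Calculation of the hyperstrong current}\label{SHS}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
The finite measure $\mathbf j^{\rm HS}$ is a superposition of circular loops, so it annihilates gradients. By \eqref{perp} we may replace $\ba_{sc}$ by $\ba_{sc}'$. By Theorem~\ref{drift} it then suffices to find the limit of $\av{F(\ba')}/\cJ$.

Let $X=\ez\times\ba_{sc}'$, regarded as an $\R^2$-valued function. In the scaled variables,
\[
Lw=2\,\frac{(X(y,z)-X(y',z'))\cdot(y-y')}{|y-y'|^2}\,d_{\theta|y-y'|}(z-z').
\]
Since $\int|z|d_s=s$, replacing $X(y,z)$ by $X(y,z')$ changes this kernel by $O(\theta)$ in the norm $\|\cdot\|_*$. After the replacement, the factor in front of $d_{\theta|y-y'|}$ is
\[
q(y,y',z')=2\,\frac{(X(y,z')-X(y',z'))\cdot(y-y')}{|y-y'|^2}.
\]
It is bounded, and continuous for $y\ne y'$. Therefore \eqref{sob}, \eqref{factor} and Theorem~\ref{disc} give
\[
\frac{\av{F(\ba')}}{\cJ}\to\rHS(0)\int q(y,0,0)\,d\nu_0-\frac12\int\rHS(z)^2\iint q(y,y',z)\,d\nu_0\,d\nu_0\,dz .
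\]
By Newton's theorem, $\int(y-y')|y-y'|^{-2}d\nu_0(y')=y/2\lambda$ for $y$ in the disc. The limit is thus
\[
2\rHS(0)\int\frac{X(y,0)\cdot y}{|y|^2}\,d\nu_0-\frac1\lambda\iint\rHS(z)^2\,X(y,z)\cdot y\,d\nu_0\,dz .
\]
Since $X\cdot y=\ba_{sc}'\cdot(x\times\ez)$, this equals $\int\ba_{sc}'\cdot\mathbf j^{\rm HS}$ by \eqref{jHS}. Finally, $\cJ=Z^3\Lambda$ and $\Lambda/\log(B/Z^3)\to1$.
\end{proof}

\end{document}
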